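\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dt}{\frac{dt}{t}}
\DeclareMathOperator{\dist}{dist}

\title{A $T(1)$ theorem for semigroups without Poincar\'e inequality, and applications to paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ have a bounded holomorphic calculus and pointwise heat kernel upper bounds on a doubling space. We prove that the $L^2$ norm of an operator is controlled by its off-diagonal decay relative to $e^{-tL}$, and that of its adjoint, with no further assumption. This removes from Bernicot's $T(1)$ theorem the Poincar\'e inequality, the gradient estimate, the conservation property, the weak boundedness property, and even the conditions on $T(1)$ and $T^*(1)$. For a wider class, modelled on Calder\'on--Zygmund operators, we show that it suffices to test on heat kernels. We apply this to paraproducts, and we show that the pointwise bounds cannot be weakened to Davies--Gaffney estimates.
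\end{abstract}

\noindent{\bf Key-words:} $T(1)$ theorem; semigroup of operators; stopping times; paraproducts.

\noindent{\bf MSC:} 42B20; 42B25; 47A60.

\section{Introduction}

By the theorem of G. David and J.-L. Journ\'e \cite{DJ}, a weakly bounded Calder\'on--Zygmund operator $T$ is bounded on $L^2$ exactly when $T(1)$ and $T^*(1)$ are in $BMO$. When the analysis is governed by a semigroup $e^{-tL}$ with a rough kernel, the natural substitute for $BMO$ is the space $BMO_L$ of X. T. Duong and L. Yan \cite{DY}.

F. Bernicot \cite[Theorem 1.1 and Section 3]{B} proved a $T(1)$ theorem for this space. He works on a Riemannian manifold of infinite volume with doubling exponent $n$. The operator $L$ has order $m$, a bounded holomorphic calculus and pointwise heat kernel bounds. Put $P_t=e^{-t^mL}$ and $\psi_t=(t^mL)^\kappa P_t$, with an integer $\kappa\ge1$. The operator $T$ is continuous on $L^2$ and satisfies
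\begin{equation}\label{off}
\|\psi_tTf\|_{L^2(B_2)}+\|\psi_t^*T^*f\|_{L^2(B_2)}\le A\Big(1+\frac{d(B_1,B_2)}t\Big)^{-n-\delta}\|f\|_{L^2(B_1)}
\end{equation}
for all balls $B_1,B_2$ of radius $t$ with $d(B_1,B_2)\ge2t$ and all $f$ supported in $B_1$. The theorem gives a quantitative bound for $\|T\|_{L^2\to L^2}$ under six further assumptions:
\begin{enumerate}
\item[(i)] the Poincar\'e inequality $(P_2)$;
\item[(ii)] a square function estimate for the gradient of the semigroup;
\item[(iii)] the conservation property $L(1)=L^*(1)=0$;
\item[(iv)] large enough decay exponents, in particular $\delta>1$;
\item[(v)] a weak boundedness property of $T$;
\item[(vi)] $T(1)\in BMO_L$ and $T^*(1)\in BMO_{L^*}$.
\end{enumerate}

D. Frey and P. C. Kunstmann \cite{FK}, using the paraproducts of \cite{F}, replaced the pointwise bounds by Davies--Gaffney estimates together with $L^p$--$L^2$ and $L^2$--$L^q$ estimates. This answered a question from \cite{B}. When an estimate like \eqref{off} holds for all pairs of balls, they need neither (iii), nor (v), nor the continuity of $T$. But they keep (vi) and a form of (i) and (ii), and we know of no later result that does without them.

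Our main theorem says that, with pointwise bounds, all six assumptions can be dropped.

\begin{thm}[see Theorem \ref{main}]\label{intro}
Let $M$ be a complete connected doubling Riemannian manifold of infinite volume, and let $\delta>0$. Let $L$ have a bounded holomorphic calculus on $L^2(M)$ and satisfy the heat kernel upper bound $(U)$ of Subsection \ref{semi}. If $T$ is continuous on $L^2(M)$ and satisfies \eqref{off}, then
$$\|T\|_{L^2\to L^2}\le CA,$$
where $C$ depends only on $M$, $L$, $\delta$ and $\kappa$.
\end{thm}

Like the theorem of \cite{B}, this is an a priori estimate. If \eqref{off} holds for all pairs of balls, as in \cite{FK}, the continuity of $T$ is not needed either (Theorem \ref{dense}).

That (vi) is superfluous may be surprising. In $\R^n$ the reason is that the tail of $\psi_tf$ is a bump function, so that \eqref{off} already contains a testing condition. In particular $A$ is not controlled by the Calder\'on--Zygmund constants of a kernel. What these constants and weak boundedness do control is the decay of $\psi_tTP_t$. For that wider class we have the following criterion, in the spirit of the bump function version of the $T(1)$ theorem in \cite[Chapter VII]{St}.

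\begin{thm}[see Theorem \ref{test}]
Let $M$ and $L$ be as above, and let $p_t$, $p_t^*$ be the kernels of $P_t$, $P_t^*$. Let $T$ be continuous on $L^2(M)$. Suppose that $\psi_tTP_t$ and $\psi_t^*T^*P_t^*$ have the decay \eqref{off} for all pairs of balls of radius $t$, and that
$$\|Tp_t(\cdot,y)\|_2+\|T^*p_t^*(\cdot,y)\|_2\le A\,\mu(B(y,t))^{-1/2}$$
for all $t>0$ and almost all $y$. Then $\|T\|_{L^2\to L^2}\le CA$.
\end{thm}

In Section \ref{app} we deduce that the paraproduct of \cite{B} is bounded from $L^2\times L^\infty$ to $L^2$ without (i)--(iv). We also give two counterexamples. The first shows that, for the wider class, the heat kernels cannot be replaced by the function $1$. The second shows that Theorem \ref{intro} fails under Davies--Gaffney estimates alone, even if (i) and (iii)--(vi) are restored. The theorem of \cite{FK} covers semigroups without pointwise bounds, so it is not contained in ours; the second example shows that one cannot discard both the pointwise bounds and (ii).

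Let us describe the method. In \cite{B,FK}, (i) and (ii) ensure that $P_tf$ is nearly constant on balls of radius $t$, and this is why one test function suffices. We show instead that, on every dyadic cube, a smoothing of $f$ is a combination of boundedly many functions, each frozen at a stopping time, with bounded coefficients (Proposition \ref{dec}). Stopping times of this kind are familiar from local $T(b)$ theorems \cite{Ch}. Their number is bounded by a dimension count, which adapts an argument of P. Li \cite{Li} for harmonic functions of polynomial growth (see also \cite{CM}). The closest model for our quadratic estimate is the matrix weighted Carleson embedding theorem of A. Culiuc and S. Treil \cite{CT}, whose proof, by a Bellman function, is different. Our second counterexample adapts the failure of that embedding in infinite dimension \cite{NTV,NPTV}.

\section{Preliminaries}\label{pre}

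We write $\|\cdot\|$ for the norm of $L^2=L^2(M,\mu)$ and for the operator norm on it. The constants in $\lesssim$ and $\simeq$ depend only on $\kappa$ and on the data of this section. The Hardy--Littlewood maximal operator is denoted by $\M$.

\subsection{The doubling property}

Let $(M,d,\mu)$ be a metric space with a Borel measure such that $V(x,r):=\mu(B(x,r))\in(0,\infty)$. We assume that, for some $0<\nu\le n$,
\begin{equation}\tag{$D$}
\lambda^\nu V(x,r)\lesssim V(x,\lambda r)\lesssim\lambda^nV(x,r)\qquad(\lambda\ge1).
\end{equation}
If $M$ is connected and unbounded, the lower bound follows from the upper one. Indeed $B(x,3r)\setminus B(x,r)$ then contains a ball of radius $r$, so $V(x,3r)\ge(1+c)V(x,r)$. Thus $(D)$ holds in Theorem \ref{intro}.

Fix $\delta>0$ and set
$$k_t(x,y)=\frac{(1+d(x,y)/t)^{-\delta}}{V(x,t+d(x,y))},\qquad [f]_{x,t}=\Big(\int k_t(x,y)|f(y)|^2d\mu(y)\Big)^{1/2}.$$
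Note that $(1+d(x,y)/t)^{-n-\delta}\lesssim V(x,t)k_t(x,y)\le1$. We use the following elementary consequences of doubling.
\begin{enumerate}
\item[(K1)] $k_t(x,y)\simeq k_t(y,x)$, and $k_t(x,y)\simeq k_{t'}(x',y)$ if $t'\simeq t$ and $d(x,x')\lesssim t$.
\item[(K2)] $\int k_t(x,y)d\mu(y)\simeq1$ and $\int k_t(x,y)|f(y)|d\mu(y)\lesssim\M f(x)$. Hence $\int[f]_{x,t}^2d\mu(x)\simeq\|f\|^2$.
\item[(K3)] If $s\le t\le d(x,y)$, then $k_s(x,y)\simeq(s/t)^\delta k_t(x,y)$.
\item[(K4)] $\int k_s(x,z)k_t(z,y)d\mu(z)\lesssim k_{\max(s,t)}(x,y)$.
\end{enumerate}
For (K4), if $d(x,y)\le\max(s,t)$, bound the kernel of larger scale by its supremum. Otherwise split the integral according to which of $d(x,z)$, $d(z,y)$ is at least $d(x,y)/2$.

An operator $S$ \emph{has size $t$} if it has a kernel of modulus $\lesssim k_t$. By Cauchy--Schwarz and (K4), it then satisfies
\begin{equation}\label{size}
|Sf(x)|\lesssim[f]_{x,t},\qquad[Sf]_{x,s}\lesssim[f]_{x,\max(s,t)}.
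\end{equation}
Since $[f]_{x,t}^2\le\|f\|^2/V(x,t)$, the lower bound in $(D)$ also gives
\begin{equation}\label{small}
\|\one_{B(x,r)}S\|+\|S\one_{B(x,r)}\|\lesssim(r/t)^{\nu/2}\qquad(r\le t).
\end{equation}

\subsection{Dyadic cubes}

We use the cubes of M. Christ \cite[Theorem 11]{Ch}. They form nested partitions $\Q_k$ of $M$, up to null sets. A cube $Q\in\Q_k$ has a side length $\ell(Q)=\ell_k=\eta^k\ell_0$ and a centre $c_Q$, with
$$B(c_Q,a\ell(Q))\subset Q\subset B(c_Q,\ell(Q)),\qquad\mu\{x\in Q:d(x,M\setminus Q)\le\tau\ell(Q)\}\le C\tau^{b}\mu(Q)$$
for all $\tau>0$. By discarding generations we may take $\eta\le1/2$ as small as we wish, without changing the constants $a,b,C>0$. Cubes of different generations are regarded as distinct. We put $I_Q=(\eta\ell(Q),\ell(Q)]$.

Separating the points of $Q$ at distance at most $(t\ell(Q))^{1/2}$ from $M\setminus Q$ and using (K3), we get, for some $b'>0$,
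\begin{equation}\label{thin}
\int_Q\int_{M\setminus Q}k_t(x,z)\,d\mu(z)d\mu(x)\lesssim(t/\ell(Q))^{b'}\mu(Q)\qquad(t\le\ell(Q)).
\end{equation}
We also need the dual form of the dyadic Carleson embedding theorem: for nonnegative $\alpha_Q,\beta_Q$,
\begin{equation}\label{carl}
\Big\|\sum_Q\alpha_Q\beta_Q\one_Q\Big\|^2\lesssim\Big(\sup_{Q_0}\frac1{\mu(Q_0)}\sum_{Q\subset Q_0}\beta_Q^2\mu(Q)\Big)\sum_Q\alpha_Q^2\mu(Q).
\end{equation}

\subsection{Assumptions on the semigroup}\label{semi}

Let $m>0$. We assume that $L$ is sectorial of angle less than $\pi/2$ on $L^2$, that it has a bounded $H^\infty$ calculus, and that
\begin{equation}\tag{$U$}
e^{-zL}\text{ has size }|z|^{1/m},\text{ uniformly for $z$ in some sector }|\arg z|<\theta_0.
\end{equation}
These assumptions are invariant under $L\mapsto L^*$, and they are implied by those of \cite{B}. By \eqref{size} and $\mu(M)=\infty$, the operator $L$ is injective. Each $e^{-sL}$ is injective by analyticity.

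Let $\mathcal Z$ be the span of the functions $z^je^{-cz}$ with $j\in\mathbb N$ and $c>0$. By Cauchy's formula, $\zeta(t^mL)$ has size $t$ for $\zeta\in\mathcal Z$. It tends strongly to $\zeta(0)I$ as $t\to0$, and to $0$ as $t\to\infty$. If $\zeta(0)=0$, McIntosh's theorem \cite{Mc} for $L$ and $L^*$ gives
\begin{equation}\label{quad}
\int_0^\infty\|\zeta(t^mL)f\|^2\dt\lesssim\|f\|^2,\qquad\Big\|\int_0^\infty\zeta(t^mL)G_t\dt\Big\|^2\lesssim\int_0^\infty\|G_t\|^2\dt.
\end{equation}
We fix an integer $\kappa\ge1$ and write
$$P_t=e^{-t^mL},\qquad\psi_t=(t^mL)^\kappa e^{-t^mL},\qquad D_t=t^mLe^{-2t^mL}.$$

\begin{lem}\label{max}
For $h\in L^2$ there is a function $h^\sharp$ with $\|h^\sharp\|\lesssim\|h\|$ and $[P_rh]_{x,r}\le h^\sharp(x)$ for all $x$ and $r$.
\end{lem}

\begin{proof}
We have $|P_rh(y)|\lesssim\M h(y)$. Since $k_r(y,z)\lesssim(1+d(x,y)/r)^{n+\delta}k_r(x,z)$, we also have $|P_rh(y)|\lesssim(1+d(x,y)/r)^{n+\delta}\M h(x)$. Take $\theta=\delta/(2n+2\delta)$ and use the second bound to the power $\theta$. By (K2) with $\delta/2$ in place of $\delta$,
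$$[P_rh]_{x,r}^2\lesssim\M h(x)^\theta\,\M\big((\M h)^{2-\theta}\big)(x).$$
The right side has integral $\lesssim\|h\|^2$, by H\"older's inequality and the maximal theorem in $L^2$ and $L^{2/(2-\theta)}$.
\end{proof}

\subsection{Examples}

Any nonnegative self-adjoint operator with Gaussian upper bounds satisfies our assumptions (see \cite{DR} for the passage to complex time). This includes the Laplacian on the connected sum of two copies of $\R^n$, $n\ge3$, where $(P_2)$ fails. It also includes the operators $-\Delta+W$ on $\R^n$ with $0\le W\in L^1_{loc}$, which are in general not conservative.

\section{A $T(1)$ theorem without Poincar\'e inequality}

\subsection{Assumptions and statements}

\begin{df}
A family of operators $(\Theta_t)_{t>0}$ on $L^2$ is \emph{local with constant $A$} if
\begin{equation}\label{loc}
\int_{B(x,t)}|\Theta_tf|^2d\mu\le A^2V(x,t)[f]_{x,t}^2
\end{equation}
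for all $x$, $t$ and $f\in L^2$. It is \emph{local off the diagonal} if \eqref{loc} holds for those $f$ which vanish on $B(x,4t)$.
\end{df}

These conditions are weaker than the estimate
\begin{equation}\label{balls}
\|\one_{B_2}\Theta_t\one_{B_1}\|\lesssim A\,(1+d(B_1,B_2)/t)^{-n-\delta}
\end{equation}
for balls of radius $t$, assumed respectively for all pairs and for pairs with $d(B_1,B_2)\ge2t$. To see this, cover $M$, or $M\setminus B(x,4t)$, by balls of radius $t$ with $t$-separated centres in that set. At most $C\lambda^n$ centres lie in $B(x,\lambda t)$, and Cauchy--Schwarz gives \eqref{loc} with constant $CA$. So the next theorem contains Theorem \ref{intro}.

\begin{thm}\label{main}
Let $T$ be bounded on $L^2$. If $(\psi_tT)$ and $(\psi_t^*T^*)$ are local off the diagonal with constant $A$, then $\|T\|\lesssim A$.
\end{thm}

Let $\mathcal E$ be the span of the ranges of the $\psi_s$, $s>0$, and let $\mathcal E_*$ be the same space for $L^*$. Both are dense, because $\psi_s$ and $\psi_s^*$ are injective.

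\begin{thm}\label{dense}
Let $T:\mathcal E\to L^2$ and $T^*:\mathcal E_*\to L^2$ be linear maps with $\langle Tf,g\rangle=\langle f,T^*g\rangle$. Suppose that $T\psi_t$ and $T^*\psi_t^*$ are bounded for each $t$, and that their adjoints form local families with constant $A$. Then $T$ extends to a bounded operator on $L^2$ with $\|T\|\lesssim A$.
\end{thm}

\begin{thm}\label{test}
Let $T$ be bounded on $L^2$, and let $(\psi_tTP_t)$ and $(\psi_t^*T^*P_t^*)$ be local with constant $A$. Suppose that
\begin{equation}\label{testing}
\|TP_rg\|+\|T^*P_r^*g\|\le A\|g\|
\end{equation}
for all $r>0$ and all $g$ supported in a ball of radius $r$. Then $\|T\|\lesssim A$.
\end{thm}

By Minkowski's inequality, \eqref{testing} follows from the condition on heat kernels stated in the introduction. That condition is necessary, since $\|p_t(\cdot,y)\|\lesssim V(y,t)^{-1/2}$.

All three theorems rest on the following quadratic estimate.

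\begin{thm}\label{square}
Let $(\Theta_t)$ be strongly measurable and local with constant $A$. Suppose that
\begin{equation}\label{sqtest}
\int_0^r\|\Theta_tP_rg\|^2\dt\le A^2\|g\|^2
\end{equation}
for all $r>0$ and all $g$ supported in a ball of radius $r$. Then, for every $\zeta\in\mathcal Z$ and $f\in L^2$,
$$\int_0^\infty\|\Theta_t\zeta(t^mL)f\|^2\dt\lesssim_\zeta A^2\|f\|^2.$$
\end{thm}

We first record what locality gives at larger scales.

\begin{lem}\label{scales}
Let $(\Theta_t)$ be local with constant $A$. Then $\|\Theta_t\|\lesssim A$, and $(\Theta_tP_t)$ is local with constant $CA$. For $t\le r$,
$$\int_{B(x,r)}|\Theta_tf|^2d\mu\lesssim A^2V(x,r)[f]_{x,r}^2,$$
with an extra factor $(t/r)^\delta$ on the right if $f$ vanishes on $B(x,3r)$.
\end{lem}

\begin{proof}
The first claim follows by integrating \eqref{loc} against $d\mu(x)/V(x,t)$, and the second from \eqref{size}. Integrating only over centres in $B(x,2r)$ bounds the last integral by $CA^2\int_{B(x,2r)}[f]_{y,t}^2d\mu(y)$. By (K4), $\int_{B(x,2r)}k_t(y,z)d\mu(y)\lesssim V(x,r)k_r(x,z)$. If $d(x,z)\ge3r$, (K3) gives the extra factor.
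\end{proof}

\begin{rem}
In Theorem \ref{main}, the Carleson measure form of (vi) becomes a conclusion, for every $\kappa$. Since $\|T\|\lesssim A$, the family $(\psi_tT)$ is local, so $\psi_tT(1)$ is defined by \eqref{loc}. For a ball $B$ of radius $r$, split $1=\one_{3B}+\one_{M\setminus3B}$. Then \eqref{quad} and Lemma \ref{scales} give $\int_0^r\int_B|\psi_tT(1)|^2d\mu\,\dt\lesssim A^2\mu(B)$.
\end{rem}

\subsection{A decomposition of the semigroup}

For a cube $Q$, let $H_Q$ be the range of $P_{\ell(Q)}$, with the inner product norm
$$|P_{\ell(Q)}g|_Q:=[g]_{c_Q,\ell(Q)}.$$
We write $\dist_Q$ for the corresponding distance, and $\widehat Q$ for the parent of $Q$.

\begin{lem}\label{norms}
There is $C_0\ge1$ such that $H_R\subset H_Q$ and $|v|_Q\le C_0|v|_R$ whenever $Q\subset R$. Moreover $\eta$ and an integer $N$ can be chosen so that, for every $Q$, every orthonormal system $e_1,\dots,e_N$ in $H_{\widehat Q}$ contains a vector with $|e_j|_Q<1/(2C_0)$.
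\end{lem}

\begin{proof}
The constants in this proof do not depend on $\eta$. Let $t=\ell(Q)<r=\ell(R)$. Then $P_rg=P_tSg$, where $S=e^{-(r^m-t^m)L}$ has size $r$. By \eqref{size} and (K1), $|P_rg|_Q=[Sg]_{c_Q,t}\lesssim[g]_{c_R,r}$. This is the first claim.

Now let $R=\widehat Q$ and $e_j=P_rg_j$, so that the $g_j$ are orthonormal in $L^2(k_r(c_R,\cdot)\mu)$. For $y\in B(c_Q,r)$, the kernel of $S$ satisfies $|S(y,z)|\lesssim k_r(c_R,z)$. Bessel's inequality gives
$$\sum_j|Sg_j(y)|^2\le\int\frac{|S(y,z)|^2}{k_r(c_R,z)}d\mu(z)\lesssim1.$$
For $y\notin B(c_Q,r)$ we have $k_t(c_Q,y)\lesssim\eta^\delta k_r(c_Q,y)$, and $[Sg_j]_{c_Q,r}\lesssim1$. Therefore
$$\frac1N\sum_j|e_j|_Q^2\lesssim\frac1N+\eta^\delta,$$
and it remains to take $N$ large and $\eta$ small.
\end{proof}

From now on $\eta$ and $N$ are fixed. Fix also $k_0\in\mathbb Z$, let $\Q=\bigcup_{k\ge k_0}\Q_k$, and call the cubes of $\Q_{k_0}$ \emph{top cubes}. A \emph{stopping family} is any $\F\subset\Q$ containing the top cubes. If $R\in\F$ is not a top cube, $R^+$ denotes the smallest cube of $\F$ strictly containing $R$. The cubes $R$ with a given $R^+=S$ are disjoint; we call them the \emph{successors} of $S$.

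Let $f\in L^2$ and define
$$\Phi_t=(1+3t^mL)e^{-3t^mL},\qquad u_Q=\Phi_{\ell(Q)}f\in H_Q,\qquad F_t=9m\,t^mLe^{-t^mL}f.$$
Then $\int_0^\infty\|F_t\|^2\dt\lesssim\|f\|^2$, and
\begin{equation}\label{incr}
\Phi_rf-\Phi_\rho f=\int_r^\rho D_tF_t\dt.
\end{equation}
The next lemma says that the increments of $(u_Q)$ along stopping times behave like those of a martingale.

\begin{lem}\label{osc}
For every stopping family $\F$, with the convention $u_{R^+}=0$ for top cubes,
$$\sum_{R\in\F}\mu(R)\,|u_R-u_{R^+}|_R^2\lesssim\|f\|^2.$$
\end{lem}

\begin{proof}
For a top cube, $|u_R|_R\lesssim[f]_{c_R,\ell(R)}$, and (K1), (K2) bound this part of the sum.

For $S\in\F$, let $\Omega_S$ be the set of cubes $Q$ such that $S$ is the smallest cube of $\F$ containing $Q$. Let $F^S$ be the restriction of $F$ to $\bigcup_{Q\in\Omega_S}Q\times I_Q$, and put $h_S=\int_0^\infty D_tF_t^S\dt$. These regions are disjoint, so \eqref{quad} gives $\sum_S\|h_S\|^2\lesssim\|f\|^2$.

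Let $R$ be a successor of $S$ and $r=\ell(R)$. By \eqref{incr},
$$P_r^{-1}(u_R-u_S)=P_rh_S+E_R+E_R',$$
where
\begin{align*}
E_R&=\int_r^{\ell(S)}(P_r^{-1}-P_r)D_tF_t^S\dt-\int_0^rP_rD_tF_t^S\dt,\\
E_R'&=\int_r^{\ell(S)}P_r^{-1}D_t(F_t-F_t^S)\dt.
\end{align*}
We estimate the three terms in the norm $[\,\cdot\,]_{c_R,r}$.

\medskip\noindent{\bf Step 1:} The main term. The successors of $S$ are disjoint, so Lemma \ref{max} gives
$$\sum_{R^+=S}\mu(R)[P_{\ell(R)}h_S]_{c_R,\ell(R)}^2\lesssim\|h_S\|^2.$$
The sum over $S$ is $\lesssim\|f\|^2$.

\medskip\noindent{\bf Step 2:} The term $E_R$. For $t\ge r$, the operator
$$(P_r^{-1}-P_r)D_t=t^m\int_{2t^m-r^m}^{2t^m+r^m}L^2e^{-sL}ds$$
is $(r/t)^m$ times an operator of size $t$. For $t\le r$, $P_rD_t$ is $(t/r)^m$ times an operator of size $r$. With $\sigma=\min(m,\delta/2)$, \eqref{size} gives
$$[E_R]_{c_R,r}\lesssim e(R):=\int_0^\infty\min\Big(\frac rt,\frac tr\Big)^\sigma[F_t]_{c_R,\max(r,t)}\dt.$$
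By Cauchy--Schwarz, (K1) and (K2),
$$\sum_{R\in\Q}\mu(R)e(R)^2\lesssim\sum_k\int_0^\infty\min\Big(\frac{\ell_k}t,\frac t{\ell_k}\Big)^\sigma\|F_t\|^2\dt\lesssim\|f\|^2.$$

\medskip\noindent{\bf Step 3:} The term $E_R'$. For $Q\in\Omega_S$, let $U_Q$ be the union of the cubes of $\Omega_S$ of the same generation as $Q$. Put
$$\alpha_Q^2=\int_{I_Q}[F_t]_{c_Q,\ell(Q)}^2\dt,\qquad\beta_Q^2=\int_{M\setminus U_Q}k_{\ell(Q)}(c_Q,z)d\mu(z).$$
Then $\sum_{Q\in\Q}\mu(Q)\alpha_Q^2\lesssim\|f\|^2$.

The cubes $Q$ with $R\subsetneq Q\subset S$ belong to $\Omega_S$, and their intervals $I_Q$ partition $(r,\ell(S)]$. For $t\in I_Q$ we have $F_t-F_t^S=\one_{M\setminus U_Q}F_t$, and $P_r^{-1}D_t$ has size $t$. Let $w=P_r^{-1}D_t(F_t-F_t^S)$. On $B(c_Q,2\ell(Q))$, Cauchy--Schwarz gives $|w|\lesssim\beta_Q[F_t]_{c_Q,\ell(Q)}$. Off this ball, $k_r(c_R,\cdot)\lesssim(r/t)^\delta k_t(c_R,\cdot)$, and we know that $[w]_{c_R,t}\lesssim[F_t]_{c_R,t}$. Integrating in $t$, we obtain
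$$[E_R']_{c_R,r}\lesssim e(R)+\sum_{R\subsetneq Q\subset S}\alpha_Q\beta_Q.$$
The last sum is at most the value of $\sum_{Q\in\Omega_S}\alpha_Q\beta_Q\one_Q$ on $R$. By \eqref{carl}, the proof will be complete once we show that
\begin{equation}\label{pack}
\sum_{Q\in\Omega_S,\ Q\subset Q_0}\beta_Q^2\mu(Q)\lesssim\mu(Q_0)\qquad(Q_0\in\Omega_S).
\end{equation}
Let $Q$ be a cube in this sum. Almost every point outside $U_Q$ lies either outside $Q_0$, or in a successor $R'\subset Q_0$ of $S$ with $\ell(R')\ge\ell(Q)$. Such an $R'$ is disjoint from $Q$. By (K1), the left side of \eqref{pack} is therefore at most a constant times
$$\sum_{R'}\ \sum_{k:\ \ell_k\le\ell(R')}\int_{R'}\int_{M\setminus R'}k_{\ell_k}(x,z)\,d\mu(z)d\mu(x),$$
where $R'$ runs over $Q_0$ and the successors of $S$ contained in $Q_0$. By \eqref{thin} this is $\lesssim\sum_{R'}\mu(R')\le2\mu(Q_0)$.
\end{proof}

We come to the main step.

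\begin{prop}\label{dec}
There are stopping families $\F_1\subset\dots\subset\F_N$ and vectors $v_R^j\in H_R$, $R\in\F_j$, with
\begin{equation}\label{cost}
\sum_{j=1}^N\sum_{R\in\F_j}\mu(R)|v_R^j|_R^2\lesssim\|f\|^2,
\end{equation}
such that for every $Q\in\Q$
\begin{equation}\label{comb}
u_Q=\sum_{j=1}^N\gamma_j(Q)\,v^j_{R_j(Q)},\qquad|\gamma_j(Q)|\lesssim1.
\end{equation}
Here $R_j(Q)$ is the smallest cube of $\F_j$ containing $Q$.
\end{prop}

\begin{proof}
{\bf Step 1:} Construction. Put $\F_0=\emptyset$ and $Y_0(Q)=\{0\}$. Suppose that $\F_1,\dots,\F_{j-1}$ have been defined, and let
$$Y_{j-1}(Q)=\operatorname{span}\{u_{R_1(Q)},\dots,u_{R_{j-1}(Q)}\}\subset H_Q.$$
Let $v_Q^j$ be $u_Q$ minus its orthogonal projection on $Y_{j-1}(Q)$ in $H_Q$, and let $b_Q^j=|v_Q^j|_Q$.

We define $\F_j$ generation by generation, starting with the top cubes. Given $Q$, let $S=R_j(\widehat Q)$. We put $Q$ in $\F_j$ if at least one of the following holds:
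\begin{enumerate}
\item[(a)] $Q\in\F_{j-1}$;
\item[(b)] $|u_Q-u_S|_Q\ge b_S^j$;
\item[(c)] $\dist_Q(u_S,Y_{j-1}(Q))\le\frac12b_S^j$.
\end{enumerate}
The families are nested, so $Y_{j-1}(Q)=Y_{j-1}(S)$ when (a) fails. Likewise $Y_{j-1}(R_j(Q))=Y_{j-1}(Q)$ for every $Q$. Hence $Y_j(Q)$ is spanned by $v^1_{R_1(Q)},\dots,v^j_{R_j(Q)}$. If $Q\notin\F_j$ and $S=R_j(Q)$, then
\begin{equation}\label{alive}
|u_Q-u_S|_Q<b_S^j,\qquad\dist_Q(v_S^j,Y_{j-1}(Q))>\tfrac12b_S^j>0.
\end{equation}

\medskip\noindent{\bf Step 2:} Proof of \eqref{cost}. Fix $j$. For $R\in\F_j$, put $\Delta_R=|u_R-u_{R^+}|_R$, with $R^+$ taken in $\F_j$. For a top cube, $b_R^j\le\Delta_R$. Otherwise let $S=R^+$. In case (a), $u_R\in Y_{j-1}(R)$ and so $b_R^j=0$. If (a) fails, then
$$b_R^j\le\Delta_R+\dist_R(u_S,Y_{j-1}(S)).$$
This distance is at most $|v_S^j|_R\le C_0b_S^j$. It is thus at most $C_0\Delta_R$ in case (b), and it is at most $\frac12b_S^j$ in case (c). In all cases
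$$b_R^j\le(1+C_0)\Delta_R+\tfrac12b_{R^+}^j.$$
We iterate this up to the top cube and use $\sum_{R^+=S}\mu(R)\le\mu(S)$. Minkowski's inequality gives
$$\sum_{R\in\F_j}\mu(R)(b_R^j)^2\le4(1+C_0)^2\sum_{R\in\F_j}\mu(R)\Delta_R^2,$$
and Lemma \ref{osc} yields \eqref{cost}.

\medskip\noindent{\bf Step 3:} Every cube belongs to $\F_N$. Fix $Q$ and abbreviate
$$S_i=R_i(Q),\qquad v_i=v^i_{S_i},\qquad b_i=b^i_{S_i},\qquad Y_i=Y_i(Q).$$
Suppose that $Q\notin\F_N$. Then all the $S_i$ contain $\widehat Q$, and \eqref{alive} holds at every level. In particular $v_1,\dots,v_N$ are linearly independent. The Gram--Schmidt process in $H_{\widehat Q}$ gives orthonormal vectors
$$e_i=(v_i-y_i)/d_i,\qquad y_i\in Y_{i-1},\qquad d_i\le|v_i|_{\widehat Q}\le C_0b_i.$$
By \eqref{alive}, $|e_i|_Q>b_i/(2d_i)\ge1/(2C_0)$ for every $i$. This contradicts Lemma \ref{norms}.

\medskip\noindent{\bf Step 4:} Proof of \eqref{comb}. Keep this notation, and let $j$ be the first index with $Q\in\F_j$. Then $S_j=Q$, so $u_Q=\sum_{i\le j}\gamma_iv_i$ with $\gamma_j=1$. We set $\gamma_i=0$ for $i>j$.

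Let $i<l\le j$. Then $u_{S_i}\in Y_{l-1}$, so $b_l\le|u_{S_l}-u_{S_i}|_{S_l}$. Either $S_l=S_i$, or \eqref{alive} applies at level $i$ to the cube $S_l$. In both cases $b_l\le b_i$.

For $i<j$, \eqref{alive} gives $\dist_Q(u_Q,Y_{i-1})\le|u_Q-u_{S_i}|_Q+|v_i|_Q\le(1+C_0)b_i$. Using \eqref{alive} once more,
\begin{align*}
\tfrac12|\gamma_i|b_i\le\dist_Q(\gamma_iv_i,Y_{i-1})&\le\dist_Q(u_Q,Y_{i-1})+\sum_{l>i}|\gamma_l||v_l|_Q\\
&\le b_i\Big(1+C_0+C_0\sum_{l>i}|\gamma_l|\Big).
\end{align*}
Since $b_i>0$, downward induction on $i$ bounds $|\gamma_i|$ in terms of $N$ and $C_0$.
\end{proof}

\subsection{Proof of Theorem \ref{square}}

Since $\|\Theta_t\|\lesssim A$, we may apply \eqref{quad} to $\zeta(z)-\zeta(0)e^{-z}$ and assume that $\zeta(t^mL)=P_t$. By monotone convergence we may also assume that $\Theta_t=0$ for $t$ outside a compact subset of $(0,\infty)$. Then the best constant $\mathcal N$ in
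$$\int_0^\infty\|\Theta_tP_tf\|^2\dt\le\mathcal N^2\|f\|^2$$
is finite.

\medskip\noindent{\bf First step:} Test functions with tails. We claim that for $\Lambda\ge6$, $B=B(x,r)$ and $g\in L^2$,
\begin{equation}\label{tails}
\int_0^r\int_B|\Theta_tP_rg|^2d\mu\,\dt\lesssim\big(C_\Lambda A^2+\Lambda^{-\delta}\mathcal N^2\big)\mu(B)[g]_{x,r}^2.
\end{equation}
The function $\one_{\Lambda B}g$ is a sum of $O(\Lambda^n)$ functions supported in balls of radius $r$, and $\|\one_{\Lambda B}g\|^2\le C_\Lambda\mu(B)[g]_{x,r}^2$. So \eqref{sqtest} handles this part, and we may assume that $g$ vanishes on $\Lambda B$.

Put $v=P_rg$ and $v_0=\one_{3B}v$. By Cauchy--Schwarz and (K3), $\|v_0\|^2\lesssim\Lambda^{-\delta}\mu(B)[g]_{x,r}^2$. For $t\le r$ write
$$\Theta_tv=\Theta_t(I-P_t)P_rg+\Theta_tP_t(v-v_0)+\Theta_tP_tv_0.$$
The operator $(I-P_t)P_r$ is $(t/r)^m$ times an operator of size $r$, and $v-v_0$ vanishes on $3B$. By Lemma \ref{scales} and \eqref{size}, the first two terms have squared $L^2(B)$ norm
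$$\lesssim A^2\big((t/r)^{2m}+(t/r)^\delta\big)\mu(B)[g]_{x,r}^2.$$
The third contributes at most $\mathcal N^2\|v_0\|^2$ to the integral. This proves \eqref{tails}.

\medskip\noindent{\bf Second step:} Conclusion. Choose $k_0$ so that $\Theta_t=0$ for $t>\ell_{k_0}$. For $t\in(\ell_{k+1},\ell_k]$, \eqref{incr} gives
$$\|(P_t-\Phi_{\ell_k})f\|^2\lesssim\|(P_t-\Phi_t)f\|^2+\int_{\ell_{k+1}}^{\ell_k}\|F_s\|^2\frac{ds}s.$$
Hence, by \eqref{quad},
$$\int_0^\infty\|\Theta_tP_tf\|^2\dt\lesssim A^2\|f\|^2+\sum_{Q\in\Q}\int_{I_Q}\int_Q|\Theta_tu_Q|^2d\mu\,\dt.$$
We insert \eqref{comb} and group the cubes according to $R_j(Q)$. The last sum is
$$\lesssim\sum_{j=1}^N\sum_{R\in\F_j}\int_0^{\ell(R)}\int_R|\Theta_tv_R^j|^2d\mu\,\dt\lesssim\big(C_\Lambda A^2+\Lambda^{-\delta}\mathcal N^2\big)\|f\|^2,$$
by \eqref{tails} and \eqref{cost}. Thus $\mathcal N^2\lesssim C_\Lambda A^2+\Lambda^{-\delta}\mathcal N^2$, and a large $\Lambda$ gives $\mathcal N\lesssim A$. \qed

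\subsection{Proofs of Theorems \ref{main}, \ref{dense} and \ref{test}}

We start from the reproducing formula used in \cite{B}. Let $\varphi\in\mathcal Z$ be the multiple of $\int_z^\infty s^\kappa e^{-3s}ds$ with $\varphi(0)=1$, and put $\Xi_t=\varphi(t^mL)$. Then $-t\partial_t\Xi_t=c\,\psi_tD_t$ for a constant $c$, so that $I=c\int_0^\infty\psi_tD_t\dt$ strongly. Differentiating $\langle T\Xi_tf,\Xi_t^*g\rangle$ in $t$ gives
$$\langle Tf,g\rangle=c\int_0^\infty\Big(\langle\psi_tT\Xi_tf,D_t^*g\rangle+\langle D_tf,\psi_t^*T^*\Xi_t^*g\rangle\Big)\dt$$
for $f\in\mathcal E$ and $g\in\mathcal E_*$. This is valid in the setting of Theorem \ref{dense} too, because $T\Xi_t\psi_s=(T\psi_s)\Xi_t$. By \eqref{quad} and the symmetry of the assumptions, $\|T\|\lesssim A$ will follow from
\begin{equation}\label{goal}
\int_0^\infty\|\psi_tT\Xi_tf\|^2\dt\lesssim A^2\|f\|^2\qquad(f\in\mathcal E).
\end{equation}

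\begin{proof}[Proof of Theorem \ref{test}]
Let $\Theta_t=\psi_tTP_t$, and let $g$ be supported in a ball of radius $r$. For $t\le r/2$ put $w_t=e^{-(r^m-t^m)L}g$. Then $P_tw_t=P_rg$, so
$$\Theta_tP_rg=\psi_tTP_rg+\Theta_t(P_rg-w_t),\qquad\|P_rg-w_t\|\lesssim(t/r)^m\|g\|.$$
Now \eqref{quad}, \eqref{testing} and $\|\Theta_t\|\lesssim A$ give \eqref{sqtest} with constant $CA$. Theorem \ref{square} with $\zeta(z)=e^z\varphi(z)\in\mathcal Z$ yields \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $\Theta_t=(T^*\psi_t^*)^*$. This family is local and equals $\psi_tT$ on $\mathcal E$. It is uniformly bounded, hence strongly continuous. Also $\|T\psi_s\|\lesssim A$ by Lemma \ref{scales}.

Let $g$ be supported in a ball of radius $r$. For $s\le r$ we have $\|D_sP_rg\|\lesssim(s/r)^m\|g\|$. For $s\ge r$, \eqref{small} gives $\|D_sP_rg\|\lesssim(r/s)^{\nu/2}\|g\|$. Write $P_rg=c\int_0^\infty\psi_sD_sP_rg\,\frac{ds}s$. By Minkowski's inequality and \eqref{quad},
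$$\Big(\int_0^\infty\|\Theta_tP_rg\|^2\dt\Big)^{1/2}\lesssim\int_0^\infty\|T\psi_sD_sP_rg\|\frac{ds}s\lesssim A\|g\|.$$
Theorem \ref{square} with $\zeta=\varphi$ yields \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $A\le\|T\|$. We show that, for every $\epsilon>0$, the family $(\psi_tT)$ is local with constant $C_\epsilon A+\epsilon\|T\|$. The same then holds for $(\psi_t^*T^*)$. Theorem \ref{dense} gives $\|T\|\lesssim C_\epsilon A+\epsilon\|T\|$, and a small $\epsilon$ finishes the proof.

Only functions supported in $B=B(x,4t)$ remain to be treated, so it suffices to bound $\|\one_B\psi_tT\one_B\|$. Let $\Lambda\ge2$ and $\rho=t/\Lambda$. Partition $B$ into $O(\Lambda^n)$ sets $E_i\subset B(x_i,\rho)$ with $\rho$-separated points $x_i$, and put $T_{ji}=\one_{E_j}\psi_tT\one_{E_i}$.

Consider first the pairs with $d(x_i,x_j)<7\rho$. By \eqref{small}, $\|T_{ji}\|\lesssim\Lambda^{-\nu/2}\|T\|$. Each index occurs in boundedly many such pairs, so the sum of these operators also has norm $\lesssim\Lambda^{-\nu/2}\|T\|$.

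For the other pairs we use analytic continuation in time. The function
$$G(z)=\one_{E_j}(zL)^\kappa e^{-zL}T\one_{E_i}$$
is holomorphic in a sector around $(0,\infty)$, where $\|G(z)\|\lesssim\|T\|$. For $\rho\le s\le3\rho/2$, the set $E_j$ lies in $B(x_j,s)$ and $E_i$ does not meet $B(x_j,4s)$. So the assumption gives $\|G(s^m)\|\le A$ for these $s$. The two-constants theorem \cite[Section 4.3]{Ra}, applied to the scalar functions $\langle G(z)f,g\rangle$, gives
$$\|T_{ji}\|=\|G(t^m)\|\lesssim A^\theta\|T\|^{1-\theta}.$$
Here $\theta>0$ is the harmonic measure, at the point $\Lambda^m$, of the segment $[1,(3/2)^m]$ in the sector slit along this segment. It does not depend on $t$. Altogether
$$\|\one_B\psi_tT\one_B\|\lesssim\Lambda^{-\nu/2}\|T\|+\Lambda^{2n}A^\theta\|T\|^{1-\theta}.$$
We choose $\Lambda$ large and then apply Young's inequality.
\end{proof}

\section{Applications to paraproducts, and two counterexamples}\label{app}

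\subsection{Boundedness of paraproducts}

The bilinear operator below was introduced in \cite[Section 4]{B}, with $(\zeta_1\zeta_2)(z)=z^je^{-z}(1-e^{-z})$. Its boundedness is obtained in \cite{B,FK} from the $T(1)$ theorem, and so under (i)--(iii). For related estimates in Sobolev spaces, for Markov generators with a carr\'e du champ, see \cite{BCF}. Here we only assume what is in Section \ref{pre}.

\begin{thm}
Let $\zeta_1,\zeta_2\in\mathcal Z$ vanish at $0$. For $f\in L^2$ and $h\in L^\infty$,
$$\Big\|\int_0^\infty(\zeta_1\zeta_2)(t^mL)\big[P_tf\cdot P_th\big]\dt\Big\|\lesssim\|f\|\,\|h\|_\infty.$$
\end{thm}

\begin{proof}
Put $Z_t=\zeta_2(t^mL)$ and assume that $\|h\|_\infty=1$. By \eqref{quad} it suffices to show that $\int_0^\infty\|Z_t(P_tf\cdot P_th)\|^2\dt\lesssim\|f\|^2$. We apply Theorem \ref{square} twice.

First let $b\in L^\infty$. The family $u\mapsto Z_t(bu)$ is local with constant $C\|b\|_\infty$, and it satisfies \eqref{sqtest} by \eqref{quad}. Hence
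\begin{equation}\label{once}
\int_0^\infty\|Z_t(b\,P_tu)\|^2\dt\lesssim\|b\|_\infty^2\|u\|^2.
\end{equation}

Next consider $\Theta_tu=Z_t(u\,P_th)$, which is local since $|P_th|\lesssim1$. Let $g$ be supported in a ball $B$ of radius $r$, with $\|g\|=1$. Write $P_rg=\sum_{i\ge0}v_i$, with $v_0$ supported in $B$ and $v_i$ in $2^iB\setminus2^{i-1}B$. By $(U)$, $\|v_i\|_\infty\lesssim2^{-i\delta}\mu(2^iB)^{-1/2}$. Let $h_i=\one_{2^{i+1}B}h$. For $t\le r$, (K3) gives $|P_t(h-h_i)|\lesssim(t/r)^\delta$ on $2^iB$. By \eqref{once},
$$\Big(\int_0^r\|\Theta_tv_i\|^2\dt\Big)^{1/2}\lesssim\|v_i\|_\infty\|h_i\|+\|v_i\|\lesssim2^{-i\delta}.$$
Summing over $i$ gives \eqref{sqtest}, and Theorem \ref{square} concludes the proof.
\end{proof}

\subsection{Two counterexamples}

Let $M=\R\times K$ and $L=-\partial_x^2$, acting in the first variable, so that $m=2$. We take for $K$ either two points or a circle. In both cases $(D)$ holds, and the semigroup is self-adjoint, Markovian and satisfies Davies--Gaffney estimates. If $K$ has two points, $(U)$ holds too. If $K$ is a circle, $M$ is a flat cylinder and satisfies $(P_2)$.

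\begin{prop}
Let $\gamma>2$ and $\kappa\ge\gamma$. For each $J\ge2$ there is a bounded operator $T$ with $T(1)=T^*(1)=0$ and the following properties. The estimate \eqref{balls} is meant for all pairs of balls, with exponent $-\gamma$ and a constant independent of $J$.
\begin{enumerate}
\item[\rm(a)] If $K$ has two points, then $\psi_tTP_t$ and $\psi_tT^*P_t$ satisfy \eqref{balls}, but $\|T\|\ge\sqrt J$.
\item[\rm(b)] If $K$ is a circle, then $\psi_tT$ and $\psi_tT^*$ satisfy \eqref{balls}, but $\|T\|\gtrsim\log J$.
\end{enumerate}
\end{prop}

\begin{proof}
We identify $L^2(M)$ with $L^2(\R;H)$, where $H=L^2(K)$. Let $\lambda_k=8^{k-J}$ for $1\le k\le J$. Let $S_k$ be the Fourier multiplier $\chi(\xi/\lambda_k)$, where $\chi$ is smooth, equals $1$ on $[-\frac14,\frac14]$ and is supported in $[-\frac12,\frac12]$. Set
$$T=\sum_ka_k(x)S_k,$$
with the following uniformly bounded operators $a_k(x)$ on $H$. In case (a), $a_k(x)$ is $e^{i\lambda_kx}$ times the projection on the functions of mean zero. In case (b), with orthonormal vectors $e_1,\dots,e_J\in H$ of mean zero,
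$$a_k(x)y=\sum_{1\le j<k}\frac{e^{i(\lambda_k-\lambda_j)x}}{k-j}\langle y,e_j\rangle e_k.$$
Both $T$ and $T^*$ annihilate the functions that depend on $x$ only.

\medskip\noindent{\bf Step 1:} Lower bounds. Let $h\ne0$ have spectrum in $[-\lambda_1/4,\lambda_1/4]$. In case (a), take $f=h(x)y$ with $y\ne0$ of mean zero. Then $Tf=\sum_ke^{i\lambda_kx}f$, an orthogonal sum, so $\|T\|\ge\sqrt J$. In case (b), take $f=\sum_je^{i\lambda_jx}h(x)e_j$. Then
$$Tf=\sum_k\Big(\sum_{j<k}\frac1{k-j}\Big)e^{i\lambda_kx}h(x)e_k,$$
so $\|T\|\gtrsim\log J$.

\medskip\noindent{\bf Step 2:} Kernel estimates. Put $w_t(x)=t^{-1}(1+|x|/t)^{-\gamma}$. Write $W\prec w$ if $W$ has an operator-valued kernel of norm $\lesssim w(x-x')$. Since $K$ is bounded, $W\prec\min(1,t)^\gamma w_t$ implies \eqref{balls} for $W$ and $W^*$.

We have $a_kS_k\prec w_{1/\lambda_k}$, and the range of $a_kS_k$ has spectrum in $[\lambda_k/4,2\lambda_k]$. So $a_kS_k=S_k'a_kS_k$ for a multiplier $S_k'$ with symbol $\chi'(\xi/\lambda_k)$, where $\chi'\in C_c^\infty(0,\infty)$ is fixed. If $t\lambda_k\le1$, the symbols of $\psi_tS_k'$ and $S_k\psi_t$ show that
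$$\psi_ta_kS_k,\ a_kS_k\psi_t\prec(t\lambda_k)^{2\kappa}w_{1/\lambda_k}\le t\lambda_k\min(1,t)^\gamma w_t.$$
If $t\lambda_k>1$, then $t>1$ and
$$\psi_tS_k',\ P_tS_k',\ (I-S_k)\psi_t\prec(t\lambda_k)^{-1}w_t.$$
Summing over $k$, we get $\psi_tT,\ \psi_tTP_t,\ P_tT\psi_t\prec\min(1,t)^\gamma w_t$. This proves (a), and the claim about $\psi_tT$ in (b).

\medskip\noindent{\bf Step 3:} The operator $T\psi_t$ in case (b). By Step 2, it remains to estimate $a\psi_t$ for $t>1$, where $a=\sum_{t\lambda_k>1}a_k$. Let $I$ be an interval of length $2t$ and $y=\sum y_je_j$. We claim that
$$\int_I\|a(x)y\|_H^2dx=\sum_{t\lambda_k>1}\int_I\Big|\sum_{j<k}\frac{e^{-i\lambda_jx}y_j}{k-j}\Big|^2dx\lesssim t\|y\|_H^2.$$
The indices $j$ with $t\lambda_j\le1$ are smaller than all the indices $k$, so Hilbert's inequality handles them for each $x$. The other frequencies $\lambda_j$ are $1/t$-separated. Bessel's inequality for separated exponentials on $I$, together with $\sum_{k>j}(k-j)^{-2}\lesssim1$, handles those.

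Now let $f$ be supported in $B_1$, put $u=\psi_tf$, and let $I$ contain the projection of $B_2$. Write $u(x)=u(x_0)+\int_{x_0}^xu'$ with $x_0\in I$. The claim and Minkowski's inequality give
$$\|au\|_{L^2(B_2)}\lesssim t^{1/2}\sup_I\big(\|u\|_H+t\|u'\|_H\big)\lesssim\Big(1+\frac{d(B_1,B_2)}t\Big)^{-\gamma}\|f\|.$$
So $T\psi_t$ satisfies \eqref{balls}, and hence so does its adjoint $\psi_tT^*$.
\end{proof}

We close with a question that we have not settled. Our argument uses the pointwise bounds both for size estimates and for the compactness in Lemma \ref{norms}, and it is the compactness that fails in example (b). Does Theorem \ref{dense} hold for semigroups with $L^p$--$L^q$ off-diagonal estimates, $p<2<q$, if the operators $\one_BP_t\one_B$, for $B$ of radius $t$, are uniformly approximable by operators of bounded rank? This would give a common setting for our results and those of \cite{FK}.

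\end{document}
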